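\documentclass[11pt,a4paper]{article}
\usepackage[left=26mm,right=26mm,top=23mm,bottom=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KG}{\mathrm{KG}}

\title{A short proof of the toughness conjecture for Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The toughness of a graph, introduced by Chv\'atal~\cite{Chvatal}, is the least ratio of the size of a cut to the number of components it leaves. Park et al.~\cite{Park} conjectured that for $k\ge5$ and $n\ge2k+1$ the Kneser graph $\KG(n,k)$ has toughness $(n-k)/k$, attained only by the complements of maximum independent sets. Li and Zhang~\cite{LZ} recently proved this, with a separate analysis of the case $n=2k+1$. We give a shorter proof that treats all $n$ at once. It uses only the spectrum of $\KG(n,k)$, Rayleigh's inequality and Tur\'an's theorem.
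\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $V(G)$ for the vertex set of a graph $G$, $\alpha(G)$ for its independence number and $c(G)$ for its number of components. Suppose that $G$ is connected and not complete. A set $S\subseteq V(G)$ is a \emph{cut} if $c(G-S)\ge2$. Following Chv\'atal~\cite{Chvatal}, the \emph{toughness} of $G$ is
\[
 t(G)=\min_{S\text{ a cut}}\frac{|S|}{c(G-S)},
\]
and the cuts that give this value are the \emph{tough sets}.

For $G$ of order $N$, let $\lambda_1(G)\ge\cdots\ge\lambda_N(G)$ be the eigenvalues of its adjacency matrix. Spectral lower bounds on toughness can be found in \cite{Brouwer,GZ,Gu}. If $G$ is $d$-regular and $b=-\lambda_N(G)$, then $\alpha(G)\le bN/(d+b)$ by Hoffman's ratio bound (see \cite{Haemers}). When this bound is attained, deleting everything outside a maximum independent set shows that $t(G)\le d/b$.

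Kneser graphs attain the ratio bound, and for them $d/b=(n-k)/k$. For $k\ge2$ and $n\ge2k+1$, the \emph{Kneser graph} $\KG(n,k)$ is the graph on the $k$-subsets of $[n]=\{1,\ldots,n\}$ in which adjacency means disjointness. The Petersen graph $\KG(5,2)$ has toughness $4/3$~\cite{CW}. The other graphs with $k\le4$ were settled by Cioab\u{a} and Wong ($k=2$) and by Park et al.\ ($k=3,4$).

\begin{theorem}[\cite{CW,Park}]\label{thm:small}
If $2\le k\le4$, $n\ge2k+1$ and $(n,k)\ne(5,2)$, then $t(\KG(n,k))=\frac{n-k}{k}$, and the tough sets are the complements of the maximum independent sets.
\end{theorem}

For $k\ge5$, Park et al.~\cite{Park} reached the same conclusion when $n$ exceeds a quadratic function of $k$, and they conjectured it for every $n\ge2k+1$. Li and Zhang proved the conjecture.

\begin{theorem}[\cite{LZ}]\label{thm:main}
If $k\ge5$ and $n\ge2k+1$, then $t(\KG(n,k))=\frac{n-k}{k}$, and the tough sets are exactly the complements of the maximum independent sets.
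\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}. The overall plan is that of \cite{LZ}. The least eigenvalue reduces the problem to an estimate for each component of $G-S$, which is proved by counting for small components and from $\lambda_2$ for large ones. Li and Zhang show that every nontrivial component contributes at least as much to their lower bound on $|S|$ as a single edge does. This takes a general comparison with cliques for $n\ge2k+2$, and three further arguments for $n=2k+1$, according to the order of the component.

The theorem requires only that a nontrivial component contribute more than a single vertex. We show that this weaker estimate has a short proof for all $n$ simultaneously: Tur\'an's theorem gives it for components of order at most $n-k$, and $\lambda_2$ gives it for all the others. Here Tur\'an's theorem replaces the bound for triangle-free graphs that \cite{LZ} applies when $n=2k+1$. The method also covers $k=3,4$ (Remark~\ref{rem:small}), for which \cite{Park} used a computer search.

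We shall use that the $k$-sets containing a given point form an independent set of size $\binom{n-1}{k-1}$, called a \emph{star}. Section~2 recalls three standard results, and Section~3 reduces the problem to an inequality for single components. In Section~4 we verify this inequality and prove Theorem~\ref{thm:main}.

\section{Preliminaries}

Write $\mathbf x'$ for the transpose of $\mathbf x$. Part (i) of the first lemma is the inequality behind the ratio bound, and part (ii) is the usual bound on edge boundaries~\cite{Mo}.

\begin{lemma}\label{lem:rayleigh}
Let $G$ be a $d$-regular graph of order $N\ge2$ with adjacency matrix $A$. Put $b=-\lambda_N(G)$ and $\mu=d-\lambda_2(G)$.
\begin{enumerate}
\item[\rm(i)] If the entries of a real vector $\mathbf x$ sum to $\sigma$, then $\mathbf x'(A+bI)\mathbf x\ge(d+b)\sigma^2/N$.
\item[\rm(ii)] If an induced subgraph has order $m$ and average degree $a$, then $m(d-a)\ge\mu\, m(N-m)/N$.
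\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathbf x=\frac\sigma N\mathbf 1+\mathbf y$, where $\mathbf y$ is orthogonal to the all-ones vector $\mathbf 1$. Then (i) follows from $A\mathbf 1=d\mathbf 1$ and $\mathbf y'(A+bI)\mathbf y\ge0$. If $\mathbf x$ is the characteristic vector of the subgraph in (ii), then $m(d-a)=\mathbf x'(dI-A)\mathbf x=\mathbf y'(dI-A)\mathbf y\ge\mu\,\mathbf y'\mathbf y=\mu\, m(N-m)/N$.
\end{proof}

\begin{lemma}[{\cite[Chapter 9]{GR}}]\label{lem:spectrum}
The distinct eigenvalues of $\KG(n,k)$ are $(-1)^j\binom{n-k-j}{k-j}$ for $0\le j\le k$, and the one with $j=0$ is simple.
\end{lemma}

\begin{lemma}[Tur\'an~\cite{Turan}]\label{lem:turan}
A graph of order $m$ with no clique of order $p+1$ has average degree at most $(1-1/p)m$.
\end{lemma}

\section{A lemma on the components of a cut}

The next lemma can be deduced from an inequality of Greaves and Zhu~\cite[eq.~(2)]{GZ}, which is also the starting point of \cite{LZ}. We prove it directly. Give every vertex of $G-S$ mass $1$, and spread an extra mass $d/b$ evenly over each component. The claim is then that the total mass is at most $N$.

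\begin{lemma}\label{lem:cut}
Let $S$ be a cut of a connected $d$-regular graph $G$ of order $N$. Put $b=-\lambda_N(G)$ and $r=d/b$. Suppose that
\begin{equation}\label{eq:key}
 a(m+r)<d(m-1)
\end{equation}
whenever a component of $G-S$ has order $m\ge2$ and average degree $a$. Then $|S|\ge r\,c(G-S)$, and the inequality is strict unless $G-S$ has no edges.
\end{lemma}

\begin{proof}
Let the components $C_1,\ldots,C_c$ of $G-S$ have orders $m_i$ and average degrees $a_i$. Adding $b(m+r)=bm+d$ to both sides of \eqref{eq:key} gives $(a_i+b)(m_i+r)<(d+b)m_i$ when $m_i\ge2$. When $m_i=1$, the two sides are equal.

Let $\mathbf x$ be $0$ on $S$ and $1+r/m_i$ on $C_i$. Its entries sum to $\sigma=\sum_i(m_i+r)=N-|S|+rc>0$. No edge joins two components, so Lemma~\ref{lem:rayleigh}(i) yields
\[
 \frac{(d+b)\sigma^2}{N}\le\mathbf x'(A+bI)\mathbf x
 =\sum_{i=1}^c(m_i+r)\,\frac{(a_i+b)(m_i+r)}{m_i}\le(d+b)\sigma .
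\]
Hence $\sigma\le N$, that is, $|S|\ge rc$. The inequality is strict if some $m_i\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

From now on $G=\KG(n,k)$ with $k\ge5$ and $n\ge2k+1$. Put $N=\binom nk$ and $w=n-k\ge k+1$. By Lemma~\ref{lem:spectrum}, the parameters of Sections~2 and~3 are
\[
 d=\binom wk\ge w,\qquad b=\binom{w-1}{k-1}\ge w-1,\qquad r=\frac wk>1,\qquad \mu=d-\binom{w-2}{k-2}.
\]
In particular, $r+1=n/k$.

\begin{lemma}\label{lem:sparse}
Inequality \eqref{eq:key} holds for every induced subgraph of $G$ with average degree $a$ and order $m$, where $2\le m\le N-w-1$.
\end{lemma}

\begin{proof}
We distinguish two cases.

\medskip
\textbf{Case 1.} $m\le w$.
\medskip

A clique of $G$ consists of pairwise disjoint $k$-sets, so its order is at most $n/k=r+1$. Thus $a\le rm/(r+1)$ by Lemma~\ref{lem:turan}. Since $r>1$ and $w\ge6$,
\[
 \frac{a(m+r)}{r(m-1)}\le\frac{m(m+r)}{(r+1)(m-1)}
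 =\frac m{r+1}+\frac m{m-1}<\frac w2+2\le w-1\le b .
\]
As $rb=d$, this is \eqref{eq:key}.

\medskip
\textbf{Case 2.} $m\ge w+1$.
\medskip

From $N\ge\binom n4$ and $w+1\le n-3$ we get $\frac{(w+1)^2}N<\frac{24}{n(n-1)}<\frac{k-1}{n-1}$. Both $m$ and $N-m$ are at least $w+1$, so
\[
 \frac{m(N-m)}N\ge w+1-\frac{(w+1)^2}N>w+1-\frac{k-1}{n-1}=\frac{wn}{n-1}.
\]
Also, since $k(w-k)-(w-1)=(k-1)(w-k-1)\ge0$,
\[
 \frac\mu d=1-\frac{k(k-1)}{w(w-1)}=\frac{(w-k)(n-1)}{w(w-1)}\ge\frac{n-1}{kw}.
\]
Multiplying these bounds and applying Lemma~\ref{lem:rayleigh}(ii), we obtain
\[
 m(d-a)>\frac{dn}k=d+rd\ge d+ra,
\]
which rearranges to \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a cut of $G$. Each component of $G-S$ misses a vertex of another component together with all $d\ge w$ neighbours of that vertex, so its order is at most $N-w-1$. By Lemmas~\ref{lem:sparse} and~\ref{lem:cut}, $|S|\ge r\,c(G-S)$, and equality is possible only if $S$ is the complement of an independent set.

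The complement of an independent set of size $s\ge2$ is a cut with ratio $(N-s)/s$. This ratio is strictly decreasing in $s$, and it equals $r$ for a star, whose size is $N/(r+1)$. Therefore $t(G)=r=\frac{n-k}k$, no independent set is larger than a star, and the tough sets are exactly the complements of the independent sets of size $N/(r+1)=\alpha(G)$.
\end{proof}

This completes the proof. The following remark is not needed for Theorem~\ref{thm:main}.

\begin{remark}\label{rem:small}
Lemma~\ref{lem:sparse}, and with it the proof above, remains valid for $k=3,4$.

Case~1 applies unchanged if $w\ge6$. For the three remaining pairs $(n,k)=(7,3),(8,3),(9,4)$, substitution gives $\frac m{r+1}+\frac m{m-1}<b$ for $2\le m\le w$, except when $(n,k,m)=(7,3,4)$. There \eqref{eq:key} reads $16a/3<12$, and $a\le2$ because $G$ has no triangles.

Case~2 applies unchanged if $k=4$. For $k=3$ it suffices to show that $m(d-a)>dn/3$. If $n\ge8$, then $N\ge(w+1)^2$ and $\mu/d\ge1-2/w$, so $m(d-a)\ge\mu w\ge(n-5)d>dn/3$. If $n=7$, then $d=4$, and $m(d-a)$ is an even integer that is at least $2\cdot5\cdot30/35>8$. Hence $m(d-a)\ge10>28/3$.
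\end{remark}

\end{document}
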